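# Sharp thresholds for global existence, gelation and uniqueness in symmetric exchange-driven growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esenturk proved that exchange-driven growth with a symmetric kernel $K(j,k)\le C(j^\mu k^\nu+j^\nu k^\mu)$, $\mu\le\nu\le2$, has global solutions when $\mu+\nu\le3$. He proved uniqueness under a fourth moment bound and conjectured gelation for $\mu+\nu>3$. We extend global existence beyond degree three, up to a sharp Osgood condition, and prove the conjecture for all symmetric kernels. For $1\le\nu\le2$ we show that the exact order of the moment needed for uniqueness is $\max\{\mu+\nu,3\nu/2\}$. Uniqueness holds at this order, and below it there can be uncountably many global mass-conserving solutions. For kernels with regular differences, the moment needed for existence already gives uniqueness.

## 1. Introduction

### Setting

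Throughout, $K:\mathbb N_0^2\to[0,\infty)$ is symmetric and $K(0,k)=0$. Write
$$a_j=a_j[c]=\sum_kK(j,k)c_k,\qquad \Delta f_j=f_{j+1}-2f_j+f_{j-1},\qquad M_p=\sum_{j\ge1}j^pc_j .$$
The exchange-driven growth equations [1, 2] are
$$\dot c_0=a_1c_1,\qquad \dot c_j=\Delta(ac)_j\quad(j\ge1).\tag{1}$$
The datum $c^0$ is always a probability vector on $\mathbb N_0$ with mass $\rho=M_1(0)\in(0,\infty)$.

A *solution* on $[0,T)$ is a family of probability vectors $c(t)$ such that each $c_j$ is continuous, each $a_j$ lies in $L^1_{\rm loc}[0,T)$, and (1) holds in integrated form. It is a *$\nu$-solution* if $M_\nu$ is locally bounded on $[0,T)$. A $\nu$-solution is *maximal* if it has no proper extension as a $\nu$-solution.

For $0\le\mu\le\nu$, let $\mathcal K(\mu,\nu)$ be the class of kernels with $K(j,k)\le C(j^\mu k^\nu+j^\nu k^\mu)$ for some $C$. Equivalently, $K(j,k)\le C'j^\mu k^\nu$ for $1\le j\le k$. The letters $C,\kappa$ denote positive constants that may change from line to line, and $\asymp$ denotes two-sided bounds with such constants.

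### Best previous results

*Existence.* Esenturk [2] proved global existence in $\mathcal K(\mu,\nu)$ for $\nu\le2$ and $\mu+\nu\le3$, assuming $M_p(0)<\infty$ for some $p>2$. Si and Giri [5] weakened the assumption to $M_{\max(1,\nu)}(0)<\infty$. They also proved local existence for $K\le Cj^2k^2$ and $M_2(0)<\infty$.

*Gelation.* Following the scaling theory of Ben-Naim and Krapivsky [1], Esenturk conjectured finite-time gelation whenever $K\ge\kappa j^\mu k^\nu$ with $\mu+\nu>3$. Eichenberg and Schlichting [4] treated the exact product kernels $(jk)^\eta$, for which a time change makes (1) linear, and obtained the blow-up rates. Si and Giri [5] treated $\kappa(j^2k^\alpha+j^\alpha k^2)\le K\le Cj^2k^2$, with $1<\alpha\le2$ and $M_{2+\alpha}(0)<\infty$. Non-existence results for $K\ge\kappa j^\beta$, $\beta>2$, appear in [2, 5].

*Uniqueness.* Esenturk [2] proved uniqueness with four moments for $K\le Cj^2k^2$, and with two moments for $K\le Cjk$. Lam and Schlichting [6] adapted his argument to a continuous model, using $2\nu$ moments for kernels growing at most like $(xy)^\nu$. Schlichting [3] needs only finite mass when $K\le Cjk$ and the differences of $K$ satisfy additional bounds. Product kernels are treated in [4].

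### New results

**Theorem 1 (threshold for global existence).** Let $1<\nu\le2$. Let $h:[1,\infty)\to(0,\infty)$ be nondecreasing, with $h(x)/x^{\nu-1}$ nonincreasing. Assume $M_\nu(0)<\infty$ and
$$K(j,k)\le C\,j^{3-\nu}h(j)\,k^\nu\qquad(1\le j\le k).\tag{2}$$
Put $S=\sum_{j\ge1}\frac1{jh(j)}$.

(a) A maximal $\nu$-solution exists, and every $\nu$-solution conserves mass. If $S=\infty$, every maximal $\nu$-solution is global.

(b) Suppose $S<\infty$ and (2) holds with $\asymp$. Then every solution is a $\nu$-solution. Every maximal one has a finite lifetime $T$, at which gelation is complete:
$$\lim_{t\uparrow T}c_j(t)=0\quad\text{for every }j\ge1 .$$

(c) In particular, let $K\asymp j^\mu k^\nu+j^\nu k^\mu$ with $\mu\le\nu\le2$ and $\sigma=\mu+\nu-3>0$. Then (b) applies, and $M_\nu(t)\asymp(T-t)^{-(\nu-1)/\sigma}$.

The case $h\equiv1$ of (a) is the global existence theorem of [2, 5] for symmetric kernels. As a new example, take
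$$K=jk(j+k)\log^\alpha(1+\min(j,k)),\qquad \alpha>0,\quad M_2(0)<\infty.$$
Global solutions exist if and only if $\alpha\le1$.

**Theorem 2 (the gelation conjecture).** Suppose $K(j,k)\ge j^2h(j)k$ for $1\le j\le k$, where $h$ is any positive sequence with $S=\sum_j1/(jh(j))<\infty$. Then every solution on $[0,T)$ satisfies
$$\int_0^TM_1(t)^2\,dt\le2S\rho .$$
Hence no mass-conserving solution exists beyond time $2S/\rho$. This applies whenever $K(j,k)\ge\kappa j^\mu k^\nu$ for $j,k\ge1$ with $\mu+\nu>3$.

No upper bound on $K$ and no higher moment is assumed here.

The conjecture in [2] is worded for "nearly symmetric" kernels, which allow $K(j,0)>0$. In that generality it cannot hold for all data. Indeed, for $K(j,k)=(1+j)^2(1+k)^2\mathbf 1_{j\ge1}$ and $0<z<1$, the vector $c_j\propto z^j(1+j)^{-2}$ is a stationary solution of the general system in [2], by detailed balance.

**Theorem 3 (threshold for uniqueness).** Let $1\le\nu\le2$, $0\le\mu\le\nu$, and
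$$p_*=\max\{\mu+\nu,\ 3\nu/2\}.$$

(a) If $K\in\mathcal K(\mu,\nu)$ and $M_{p_*}(0)<\infty$, there is at most one $\nu$-solution on any interval $[0,T)$.

(b) There are a kernel $K\in\mathcal K(\mu,\nu)$ and a datum with uncountably many global, mass-conserving, componentwise $C^1$ solutions. Each satisfies $\sup_{t\ge0}M_q(t)<\infty$ for every $q<p_*$.

Thus three moments suffice in Esenturk's whole range $\mu+\nu\le3$, $\nu\le2$, and three is optimal. His exponents $2$ for $K\le Cjk$ and $4$ for $K\le Cj^2k^2$ cannot be lowered. To my knowledge, (b) gives the first examples of non-uniqueness for (1).

The kernels in (b) are irregular, and for $\nu>1$ the next result shows that they must be. Let $\partial$ denote the forward difference.

**Theorem 4 (regular kernels).** Let $1<\nu\le2$, and suppose $|\partial_k^rK(j,k)|\le Cj^\nu k^{\nu-r}$ for $j,k\ge1$ and $r=0,1,2$. Then each datum has at most one $\nu$-solution on any interval $[0,T)$.

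**Corollary 5.** Let $K(j,k)=j^\mu k^\nu+j^\nu k^\mu$ for $j,k\ge1$, with $0\le\mu\le\nu$ and $1<\nu\le2$. A solution exists on some interval if and only if $M_\nu(0)<\infty$. It is unique among all solutions. The maximal solution is global if $\mu+\nu\le3$. Otherwise it gels completely in finite time, at the rate in Theorem 1(c).

## 2. Basic identities

Put $\Phi_m(t)=\sum_j\min(j,m)c_j(t)$ and $F_m(t)=\int_0^ta_mc_m\,ds$.

**Lemma 6.** Every solution satisfies
$$\Phi_m(t)+F_m(t)=\Phi_m(0)\le\rho\qquad(m\ge0).\tag{3}$$
Suppose also that $a_j(t)\le A(t)j^2$ with $A\in L^1_{\rm loc}[0,T)$. Then:

(i) Mass is conserved.

(ii) For every convex sequence $\varphi\ge0$ with $\varphi_0=0$, the identity
$$\sum_j\varphi_jc_j(t)=\sum_j\varphi_jc_j^0+\int_0^t\sum_{m\ge1}\Delta\varphi_m\,a_mc_m\,ds\tag{4}$$
holds in $[0,\infty]$. In particular, the left side is nondecreasing in $t$.

(iii) If $p>1$ and $M_p(0)<\infty$, then $M_p$ is locally bounded.

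*Proof.* Sum (1) over $j\le n$ and use $\sum_jc_j=1$ to get
$$F_{n+1}-F_n=\sum_{j>n}(c_j^0-c_j(t)).$$
Since $F_0=0$, summing over $0\le n<m$ gives (3). Consequently $M_1$ is nonincreasing, and $F_m(t)\to\rho-M_1(t)$ as $m\to\infty$.

Under the additional hypothesis, $\sum_{m\ge1}F_m(t)/m\le\rho\int_0^tA<\infty$. The limit of $F_m(t)$ is therefore zero, which proves (i).

Subtracting (3) from the mass gives (4) for $\varphi_j=(j-m)_+$. The general case follows from Tonelli's theorem and
$$\varphi_j=\varphi_1j+\sum_{m\ge1}\Delta\varphi_m\,(j-m)_+ .$$

For (iii), take $\varphi^N_j=j+\sum_{m=1}^N\Delta(m^p)(j-m)_+$. This sequence grows linearly and equals $j^p$ for $j\le N$. Since $\Delta(m^p)\asymp m^{p-2}$, we have $m^2\Delta\varphi^N_m\le C\varphi^N_m$ uniformly in $N$. Apply Gronwall's lemma to (4) and let $N\to\infty$. ∎

The kernels in Theorems 1, 3 and 4 satisfy $K(j,k)\le Cj^2k^\nu$ for all $j,k$. So all of Lemma 6 applies to their $\nu$-solutions.

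**Lemma 7.** Let $1<\nu\le2$ and $\kappa k^\nu\le K(j,k)\le Cj^2k^\nu$ for $j,k\ge1$. Then every solution is a $\nu$-solution. In particular, its datum has $M_\nu(0)<\infty$.

*Proof.* Since $a_1\ge\kappa M_\nu$, we have $M_\nu\in L^1_{\rm loc}$. Lemma 6 applies with $A=CM_\nu$. So $M_\nu$ is nondecreasing and finite almost everywhere, hence locally bounded. ∎

## 3. Gelation and global existence

### Proof of Theorem 2

The use of the test functions $\min(j,m)$ to prove gelation is borrowed from coagulation theory [7]. By hypothesis,
$$\sum_{m\ge1}\frac{a_mc_m}{mh(m)}\ge\sum_{m\ge1}mc_m\sum_{k\ge m}kc_k\ge\tfrac12M_1^2 .$$
Integrate in time and use $F_m\le\rho$ from (3).

For the last assertion, symmetry lets us assume $\nu\ge\mu$, so that $\nu>1$. Then $K(j,k)\ge\kappa j^{\mu+\nu-1}k$ for $j\le k$, and we take $h(j)=\kappa j^{\mu+\nu-3}$. ∎

### Proof of Theorem 1(a)

*A priori estimate.* A $\nu$-solution conserves mass by Lemma 6. By (4), symmetry, $\nu\le2$ and (2),
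$$\dot M_\nu\le C\sum_{1\le j\le k}j^{\nu-2}K(j,k)c_jc_k\le CM_\nu\sum_{j\ge1}jh(j)c_j .\tag{5}$$
Put $L=(M_\nu/\rho)^{1/(\nu-1)}\ge1$. The assumptions on $h$ give $h(j)\le h(L)\bigl(1+(j/L)^{\nu-1}\bigr)$. The last sum in (5) is therefore at most $2\rho h(L)$, and
$$\int_{L(s)}^{L(t)}\frac{dx}{xh(x)}\le C_0\rho\,(t-s)\qquad(s\le t).\tag{6}$$
Here $C_0$ depends only on $\nu$ and the constant in (2).

*Local existence.* We use truncation, as in [2, 5]. Replace $K$ by $K\mathbf 1_{j,k<N}$ and keep the datum. Only $c_0,\dots,c_N$ then evolve. They solve a polynomial system that preserves nonnegativity and their sum, so there is a global $\nu$-solution $c^N$.

Choose $\tau>0$ with $C_0\rho\tau<\int_{L(0)}^\infty dx/(xh(x))$. By (6), $M_\nu[c^N]$ is bounded on $[0,\tau]$ uniformly in $N$. Hence $a_j\le Aj^2$ there, with $A$ independent of $N$.

To control the tails, let $f_R(x)=x^{\nu+1}/(x+R)$. With $\theta=x/(x+R)$,
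$$x^2f_R''/f_R=\nu(\nu+1)-2(\nu+1)\theta+2\theta^2\in[0,6].$$
Also $f_R$ is increasing and $f_R(2x)\le8f_R(x)$. It follows that $0\le j^2\Delta f_R(j)\le Cf_R(j)$ for $j\ge1$, uniformly in $R$. By (4) and Gronwall's lemma, for $t\le\tau$,
$$\sum_{j\ge R}j^\nu c_j^N(t)\le2\sum_jf_R(j)c^N_j(t)\le2\exp(CA\tau)\sum_jf_R(j)c_j^0 .$$
The right side tends to $0$ as $R\to\infty$, by dominated convergence.

For each $j$ the functions $c_j^N$ are uniformly Lipschitz. So a subsequence of $c^N$ converges, uniformly on $[0,\tau]$, in $\ell^1$ with weight $1+j^\nu$. Each $a_j$ then converges uniformly, and the limit is a $\nu$-solution.

*Continuation.* The step $\tau$ can be kept bounded below while $L$ stays bounded. Iteration gives a $\nu$-solution on some $[0,T)$ with either $T=\infty$ or $L(t)\uparrow\infty$. Such a solution is maximal.

Conversely, suppose a $\nu$-solution has $T<\infty$ and $L$ bounded. Its components are Lipschitz, so it converges at $T$ to a probability vector with mass $\rho$ and finite $M_\nu$. It can then be continued. Thus every maximal $\nu$-solution with $T<\infty$ has $L(t)\uparrow\infty$. If $S=\infty$, this contradicts (6). ∎

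### Proof of Theorem 1(b)

The lower bound gives $K(j,k)\ge\kappa k^\nu$ for all $j,k\ge1$, so Lemma 7 applies. It also gives $K(j,k)\ge\kappa j^2h(j)k$ for $j\le k$. By Theorem 2, a maximal solution has $T<\infty$, and hence $M_\nu\uparrow\infty$.

By (5), $\dot M_\nu\le CM_\nu^2$. Since $\log M_\nu\to\infty$, this forces $\int_0^TM_\nu\,dt=\infty$. On the other hand, (3) gives
$$\kappa\int_0^TM_\nu c_m\,dt\le\int_0^Ta_mc_m\,dt\le\rho\qquad(m\ge1).$$
Each $\Phi_m$ is monotone in time, so $c_m=-\Delta\Phi_m$ has a limit at $T$. That limit must be zero. ∎

### Proof of Theorem 1(c)

Here $h(x)=x^\sigma$, which is admissible because $\sigma\le\nu-1$. Letting $t\uparrow T$ in (6) gives $L(s)^{-\sigma}\le C(T-s)$. This is the lower bound on $M_\nu$.

If $\mu=\nu=2$, then (4) gives $\dot M_2\ge\kappa M_2^2$, so $M_2\le C/(T-t)$.

If $\mu<2$, put $q=3-\mu\in(1,\nu)$, so that $\nu-q=\sigma$. By (4) and Jensen's inequality for the weights $jc_j/\rho$,
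$$\dot M_q\ge\kappa\sum_{j,k\ge1}j^{q-2+\mu}k^\nu c_jc_k=\kappa\rho M_\nu\ge\kappa' M_q^{1+\sigma/(q-1)} .$$
Since $M_q$ is finite on $[0,T)$, we obtain $M_q(t)\le C(T-t)^{-(q-1)/\sigma}$. Now integrate $\dot M_q\ge\kappa\rho M_\nu$ over $[t,(T+t)/2]$ and use that $M_\nu$ is nondecreasing:
$$(T-t)M_\nu(t)\le CM_q\bigl(\tfrac{T+t}2\bigr)\le C(T-t)^{-(q-1)/\sigma}.$$
This is the upper bound, because $q-1+\sigma=\nu-1$. ∎

## 4. Uniqueness: proof of Theorem 3(a)

We argue by duality. The main point is a Lipschitz estimate for a discrete heat equation whose coefficients have no regularity and no lower bound. We obtain it by doubling the variables and using a concave barrier, in the spirit of Ishii and Lions [8]. The barrier is built from the tails of the two solutions.

Put $\gamma=p_*/3\in[\frac12,\frac43]$. Since $2\gamma\ge\nu$ and $3\gamma\ge\mu+\nu$,
$$K(j,k)\le Cj^\gamma k^{2\gamma}\qquad(j\le k).\tag{7}$$
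Let $c,d$ be $\nu$-solutions on $[0,T)$ with the same datum, and fix $0<T_0<T$. By Lemma 6(iii), both have $M_{3\gamma}$ bounded on $[0,T_0]$. Set
$$e=c-d,\qquad \bar c=\tfrac12(c+d),\qquad a=a[\bar c],\qquad s_j=\bar c_j\,a_j[e].$$
Then $a_k\le Ck^\nu\le Ck^2$, $a_0=s_0=0$, and
$$\dot e_j=\Delta(ae+s)_j\qquad(j\ge1).\tag{8}$$
Define $b_k=\sum_jj^\gamma K(j,k)\bar c_j$. Then
$$a_k\le b_k,\qquad\sum_jj^\gamma|s_j|\le\sum_kb_k|e_k| .\tag{9}$$

### Step 1: bounds on $b$

For $R\ge0$ let
$$Q(R)=\sum_j(j^{2\gamma}-R^2)_+\,\bar c_j(T_0).$$
This function is continuous and nonincreasing, and
$$\int_0^\infty Q\,dR=\tfrac23M_{3\gamma}[\bar c(T_0)]\in(0,\infty).$$
The sequence $(j^{2\gamma}-R^2)_+$ is convex. By Lemma 6(ii), the corresponding sum at any time $t\le T_0$ is at most $Q(R)$.

In the definition of $b_k$, write $j^\gamma\le R+(j^\gamma-R)_+$. For $j\le k$, use (7) and $(j^\gamma-R)_+j^\gamma\le(j^{2\gamma}-R^2)_+$. For $j>k$, use $j^\gamma K(j,k)\le Cj^{3\gamma}k^\gamma$. This gives, on $[0,T_0]$,
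$$b_k\le Ra_k+C\bigl(k^{2\gamma}Q(R)+k^\gamma\bigr)\qquad\text{for every }R\ge0.\tag{10}$$
Take first $R=0$, and then $R=k^{\gamma-1}$, using $Q(R)\le C/R$ in the second case. We get
$$b_k\le Ck^{2\gamma},\qquad b_k\le Ck^{\gamma+1}.\tag{11}$$

### Step 2: the barrier

**Lemma 8.** For each $\eta\in(0,1)$ there are a constant $\Gamma>0$ and a function $V(x,y)\ge0$ on the integer pairs $0\le x\le y$ such that
$$V(x,x)=0,\qquad V(x,x+1)\le3\eta(x+2)^\gamma,$$
and, for all $x<y$ and $t\le T_0$,
$$a_x\Delta_xV+b_x\le\Gamma V\quad(\text{if }x\ge1),\qquad a_y\Delta_yV+b_y\le\Gamma V .$$

*Proof.* Let $\Lambda=\eta^{-1}\int_0^\infty Q$. For $r>0$, let $H(r)$ be the length of the interval $\{R>0:Q(R)>\Lambda r\}$. Then $H$ is finite and nonincreasing, and
$$\int_0^\infty H=\eta,\qquad Q(H(r))\le\Lambda r .$$
Define
$$v(r)=\eta r+\int_0^\infty\min(r,z)H(z)\,dz .$$
Its derivative is absolutely continuous on $[0,\infty)$, with $v''=-H$ almost everywhere. Also $\eta\le v'\le2\eta$ and $\eta r\le v\le2\eta r$.

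For real $0\le x\le y$, put $D=y-x$, $\xi=(x+1)^\gamma$ and $r=D/\xi$. Set
$$U=\xi^2v(r),\qquad W=(y+1)^{\gamma-2}D^3,\qquad V=U+\eta W .$$
The claims about $V(x,x)$ and $V(x,x+1)$ are immediate.

We have $U_{yy}=-H(r)$. Using $r_x=-(1+r\xi')/\xi$ and $\xi'\ge0$, we also have
$$\begin{aligned}U_{xx}&=-H(r)(1+r\xi')^2-2\xi'v'(1+r\xi')+2(\xi'^2+\xi\xi'')v-\xi\xi''rv'\\&\le-H(r)+C(x+1)^{\gamma-2}D .\end{aligned}$$

Now fix integers $x<y$, and put $R=H(8r)$ and $P=(y+1)^\gamma D$. We use the formula
$$\Delta f(n)=\int_{-1}^1(1-|\theta|)f''(n+\theta)\,d\theta .$$
Move $y$, or $x$ if $x\ge1$, by at most one. Then $D$ stays nonnegative and at most doubles, while $x+1$ and $y+1$ change by a factor of at most two. So $r$ grows by a factor of at most $2^{1+\gamma}\le8$. Since $H$ is nonincreasing and $D\le y$, we obtain
$$\Delta_xU\le-R+C(x+1)^{\gamma-2}D,\qquad\Delta_yU\le-R,\qquad\Delta_xW,\ \Delta_yW\le C(y+1)^{\gamma-2}D .$$
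With $a_k\le Ck^2$, these yield
$$a_x\Delta_xV\le-Ra_x+CP,\qquad a_y\Delta_yV\le-Ra_y+CP.\tag{12}$$

Let $k\in\{x,y\}$. There are two cases.

* Suppose $y+1\le2(x+1)$. Then (10) and $Q(R)\le8\Lambda D/\xi$ give $b_k\le Ra_k+C(1+\Lambda)P$. Also $V\ge\eta\xi D\ge\eta P/4$.
* Suppose $y+1>2(x+1)$, so that $D>(y+1)/2$. Then (11) gives $b_k\le C(y+1)^{\gamma+1}\le CP$. Also $V\ge\eta W\ge\eta P/4$.

Together with (12), this proves the lemma with $\Gamma=C(1+\Lambda)/\eta$. ∎

### Step 3: duality

Take $\eta=1/324$ and $\tau=\min\{T_0,1/(2\Gamma)\}$. By (11),
$$Z=\int_0^\tau\sum_kb_k|e_k|\,dt<\infty .$$
For $N\ge2$, solve the finite linear system
$$-\dot\varphi_k=a_k\Delta\varphi_k+b_k\operatorname{sgn}e_k\quad(1\le k<N),\qquad\varphi(\tau)=0,$$
with $\varphi_k=0$ for $k=0$ and for $k\ge N$.

Let $\chi_k=\mathbf 1_{1\le k<N}$ and $\mathcal L=\chi_xa_x\Delta_x+\chi_ya_y\Delta_y$. On $0\le x<y\le N$, each of the two functions $z=\pm(\varphi_y-\varphi_x)$ satisfies
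$$-\dot z\le\mathcal Lz+\chi_xb_x+\chi_yb_y .$$
By Lemma 8, $\bar V=\exp(2\Gamma(\tau-t))V$ satisfies the reverse inequality. Both $z$ and $\bar V$ vanish for $x=y$, and $z\le\bar V$ at $t=\tau$. The operator $\mathcal L$ has nonnegative off-diagonal coefficients and involves only points of the finite set $0\le x\le y\le N$. The comparison principle for cooperative linear systems therefore gives $z\le\bar V\le3V$.

Hence $|\varphi_{k+1}-\varphi_k|\le9\eta(k+2)^\gamma$ for all $k\ge0$, and
$$|\Delta\varphi_k|\le18\eta(3k)^\gamma\le\tfrac12k^\gamma\qquad(k\ge1).\tag{13}$$

The finite sum $\sum_k\varphi_ke_k$ vanishes at $t=0$ and at $t=\tau$. Differentiate it, use (8), and sum by parts. With (9) and (13), this gives
$$\begin{aligned}\int_0^\tau\sum_{k<N}b_k|e_k|\,dt&=\int_0^\tau\Bigl(\sum_{k=1}^Ns_k\Delta\varphi_k+a_Ne_N\Delta\varphi_N\Bigr)dt\\&\le\frac Z2+C\int_0^\tau N^{\nu+\gamma}|e_N|\,dt .\end{aligned}$$
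Since $\nu+\gamma\le3\gamma$, the last term is summable in $N$, so it tends to zero. Thus $Z\le Z/2$, and $Z=0$.

By (9), $ae=s=0$ almost everywhere on $[0,\tau]$. By (8) and $\sum_je_j=0$, we get $e=0$ there. Lemma 8 holds on all of $[0,T_0]$, so finitely many repetitions give $c=d$ on $[0,T_0]$. ∎

## 5. Non-uniqueness: proof of Theorem 3(b)

We build a chain of populations, each at rest until the next one sets it in motion. A disturbance then arrives from infinity in finite time. Norris [9] used an infinite chain of reactions to prove non-uniqueness for Smoluchowski's equation. Here the necessary amplification comes from the time a random walk takes to leave an interval.

Let $B_i=\{j:|j-x_i|\le w_i\}$, $i\ge1$, be disjoint intervals of positive integers, with integer centres $x_i$ and integer half-widths $w_i\ge2$. Put $A_i=\{j:0<|j-x_i|<w_i\}$. Given rates $\beta_i>0$, define
$$K(x_i,k)=K(k,x_i)=\beta_i\quad(k\in A_{i+1}),\qquad K=0\text{ otherwise}.$$
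Given $n_i>0$ with $\sum n_i\le1$ and $\sum x_in_i<\infty$, let
$$c^0=\Bigl(1-\sum_in_i\Bigr)\delta_0+\sum_in_i\delta_{x_i}.$$
This datum is stationary, because every $A_i$ is unoccupied.

**Lemma 9.** Suppose there are numbers $\theta_i>0$ with
$$4\theta_i\le n_i,\qquad4\theta_i\le w_{i+1}\theta_{i+1},\qquad\sum_i\tau_i<\infty,\quad\text{where }\tau_i=\frac{\theta_iw_{i+1}}{\beta_in_i\theta_{i+1}}.\tag{14}$$
Then $c^0$ has uncountably many global, mass-conserving, componentwise $C^1$ solutions. They satisfy $M_q(t)\le2^qM_q(0)$ for all $q\ge0$.

*Proof.* The rates $a_j$ vanish at the endpoints of each block and outside the blocks. So every solution preserves $\sum_{B_i}c_j$ and $\sum_{B_i}jc_j$, and is constant outside the blocks. Since $j\le2x_i$ on $B_i$, mass conservation and the moment bounds follow. Each equation involves only finitely many unknowns, so solutions are componentwise $C^1$.

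For any solution, define
$$u_i=\sum_{j\in A_i}c_j,\qquad J_i(t)=\int_0^t\beta_ic_{x_i}u_{i+1}\,ds,\qquad G_i=\sum_{j\in B_i}|j-x_i|\bigl(w_i-|j-x_i|\bigr)c_j .$$
Then $\dot J_i=a_{x_i}c_{x_i}=\sum_{k\in A_{i+1}}a_kc_k$. The weight in $G_i$ is supported on $A_i$ and is at most $w_i^2/4$. Its second difference is $2(w_i-1)$ at $x_i$ and $-2$ on $A_i$. Therefore
$$c_{x_i}\ge c_{x_i}(0)-2J_i,\qquad u_i\ge4G_i/w_i^2,\tag{15}$$
$$G_{i+1}+2J_i=G_{i+1}(0)+2(w_{i+1}-1)J_{i+1}.\tag{16}$$

For $N\ge2$, modify $c^0$ by moving the population $n_N$ from $x_N$ to $x_N+1$. This datum has a global solution $c^N$ in which the blocks beyond $B_N$ stay at rest, since the remaining system is finite.

Put $t_N=0$ and $t_i=t_{i+1}+\tau_i$ for $i<N$. We show by downward induction on $i<N$ that $c^N$ satisfies
$$J_i(t)\ge\theta_i\quad\text{for }t\ge t_i.\tag{17}$$
First observe that
$$G_{i+1}+2J_i\ge w_{i+1}\theta_{i+1}\quad\text{for }t\ge t_{i+1}.$$
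For $i=N-1$, this follows from (16) and $G_N(0)=(w_N-1)n_N$. For smaller $i$, it follows from (16) and the induction hypothesis.

At any time $t\ge t_{i+1}$ with $J_i(t)\le\theta_i$, (14) and (15) now give
$$G_{i+1}\ge\tfrac12w_{i+1}\theta_{i+1},\qquad u_{i+1}\ge\frac{2\theta_{i+1}}{w_{i+1}},\qquad c_{x_i}\ge\frac{n_i}2 .$$
At such times $\dot J_i\ge\theta_i/\tau_i$. Since $J_i$ is nondecreasing, (17) follows. In particular, $J_1(t_*)\ge\theta_1$ for every $N$, where $t_*=\sum_i\tau_i$.

Each equation involves finitely many unknowns, all in $[0,1]$. By the Arzelà–Ascoli theorem, a subsequence of $c^N$ converges componentwise, locally uniformly in time, and the limit $c$ satisfies (1) with datum $c^0$. The block sums pass to the limit, so $c(t)$ is a probability vector.

The limit satisfies $J_1(t_*)\ge\theta_1>0$, so it is not constant. Since $c^0$ is stationary, $t\mapsto c((t-t_0)_+)$ is a solution for every $t_0\ge0$. These solutions leave $c^0$ at different times, so they are distinct. ∎

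It remains to choose the parameters. In both cases below, the chain starts at a sufficiently large index. This makes the blocks disjoint and the total population at most one.

**Case 1: $p_*=\mu+\nu$.** Write $\lambda=\mu+\nu\in[\frac32,4]$ and take
$$x_i=2^i,\qquad w_i=64,\qquad\beta_i=2^{\lambda i},\qquad n_i=i^22^{-\lambda i},\qquad\theta_i=n_i/4 .$$
Then $K(j,k)\le\min(j,k)^\lambda$, so $K\in\mathcal K(\mu,\nu)$. We have $n_i\le16n_{i+1}$ and $\tau_i=64\cdot2^\lambda/(i+1)^2$, so (14) holds. Finally, $M_q(0)<\infty$ for all $q<\lambda$.

**Case 2: $p_*=3\nu/2$.** Put
$$\varepsilon_m=2^{-\sqrt m},\qquad P_m=\varepsilon_m^{-2}2^{-3\nu m/2},\qquad\omega_m=\lfloor\varepsilon_m2^{\nu m/2}\rfloor .$$
We alternate blocks of small and large clusters, in the order $\mathsf S_m,\mathsf L_m,\mathsf S_{m+1},\mathsf L_{m+1},\dots$, with these parameters:

| block | $x$ | $w$ | $n$ | $\theta$ | $\beta$ |
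|---|---|---|---|---|---|
| $\mathsf S_m$ | $O(m)$ | $2$ | $\varepsilon_m$ | $\omega_mP_m/16$ | $2^{\nu m}$ |
| $\mathsf L_m$ | $2^m$ | $\omega_m$ | $P_m$ | $P_m/4$ | $2^{\nu m}$ |

To place the small blocks, note that $\omega_m=o(2^m)$. Among the intervals $\{5l+1,\dots,5l+5\}$, those meeting a large block therefore have density zero. Let $\mathsf S_m$ be the $m$-th of the remaining intervals. Its centre is $O(m)$.

Each nonzero value of $K$ equals $2^{\nu m}$ for some $m$, with one argument in $\mathsf L_m\subset[2^{m-1},\infty)$. Hence $K(j,k)\le4\max(j,k)^\nu$, and $K\in\mathcal K(0,\nu)\subset\mathcal K(\mu,\nu)$.

We check (14) for large $m$.

* For $\mathsf S_m$, the first condition holds because $\omega_mP_m\le\varepsilon_m^{-1}2^{-\nu m}\le\varepsilon_m$. The second holds with equality.
* For $\mathsf L_m$, the first condition holds with equality. The second reads $P_m\le\omega_{m+1}P_{m+1}/8$, which holds because $P_m\le8P_{m+1}$ and $\omega_m\to\infty$.
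* The times are summable, since
$$\tau(\mathsf S_m)=\frac{\omega_m^2}{4\cdot2^{\nu m}\varepsilon_m}\le\varepsilon_m,\qquad\tau(\mathsf L_m)=\frac8{2^{\nu m}\omega_{m+1}P_{m+1}}\le64\,\varepsilon_{m+1}.$$

Finally, $M_q(0)\le C\sum_m(m^q\varepsilon_m+2^{qm}P_m)<\infty$ for $0\le q<3\nu/2$.

In both cases Lemma 9 completes the proof. ∎

## 6. Regular kernels

### Proof of Theorem 4

Schlichting [3] compares the tail sums of two solutions. Symmetry allows us to sum once more.

Let $c,d$ be $\nu$-solutions with the same datum, and work on a compact time interval. Define $e,\bar c,a,s$ as in Section 4. By Lemma 6,
$$E_m:=\sum_j(j-m)_+e_j=\int_0^t(a_me_m+s_m)\,dt',\qquad E_0=0,\qquad\Delta E_m=e_m\quad(m\ge1).$$
Put $Y=\sum_{m\ge1}m^{\nu-2}|E_m|$. This is bounded, because $\sum_{m\ge1}m^{\nu-2}(j-m)_+\le Cj^\nu$. Moreover, at each fixed time,
$$N^{\nu-1}|E_N|+N^\nu|\partial E_N|\le2\sum_{j>N}j^\nu|e_j|\longrightarrow0 .$$

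Suppose $g_0=0$ and $|\partial^rg_m|\le Bm^{\nu-r}$ for $m\ge1$ and $r=0,1,2$. For $f=E$ or $f=|E|$,
$$\sum_{m=1}^Ng_m\Delta f_m=\sum_{m=1}^Nf_m\Delta g_m+g_N\,\partial f_N-f_N\,\partial g_N .$$
The boundary terms tend to zero, so
$$\Bigl|\lim_{N\to\infty}\sum_{m=1}^Ng_m\Delta f_m\Bigr|\le CBY.\tag{18}$$

First take $g=K(j,\cdot)$ and $f=E$. Then (18) gives $|a_j[e]|\le Cj^\nu Y$. Since $2\nu-2\le\nu$,
$$\sum_{m\ge1}m^{\nu-2}|s_m|\le CM_\nu[\bar c]\,Y .$$

Next, symmetry of $K$ gives $|\partial^ra_m|\le Cm^{\nu-r}$. So $g_m=m^{\nu-2}a_m$, with $g_0=0$, is admissible in (18). Using $\operatorname{sgn}(E_m)\Delta E_m\le\Delta|E|_m$, we get
$$\sum_{m\ge1}m^{\nu-2}a_m\operatorname{sgn}(E_m)\,e_m\le CY .$$

Finally, $m^{\nu-2}(a_m|e_m|+|s_m|)\le Cm^\nu\bar c_m$, which justifies summing under the integral:
$$Y(t)=\int_0^t\sum_{m\ge1}m^{\nu-2}\operatorname{sgn}(E_m)(a_me_m+s_m)\,dt'\le C\int_0^tY\,dt' .$$
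By Gronwall's lemma $Y=0$, and so $c=d$. ∎

### Proof of Corollary 5

By Lemma 7, every solution is a $\nu$-solution, and $M_\nu(0)<\infty$ is necessary. The kernel satisfies the hypothesis of Theorem 4, which gives uniqueness. The remaining claims follow from Theorem 1 with $h(x)=x^{\max(0,\mu+\nu-3)}$. ∎
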